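\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ap}{Ap}\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\ldf}{ldf}
\DeclareMathOperator{\tdf}{tdf}\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[equation]{Question}

\title{Smoothable symmetric squares of nonsmoothable algebras}
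\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Flavi, Jelisiejew and Micha{\l}ek proved that symmetric powers of a smoothable algebra are smoothable. We show that for the symmetric square their hypothesis is not necessary. We give a numerical criterion for the smoothability of $S^2A$, which is met by algebras $A$ whose multiplication tensor has border rank at least $(\sqrt3-\eps)\dim A$. In contrast, the converse holds for equivariant smoothings, for every exponent.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite algebra over an algebraically closed field $\K$ of characteristic zero, and let $S^dA=(A^{\otimes d})^{\Sigma_d}$. By a theorem of Flavi, Jelisiejew and Micha{\l}ek \cite[Theorem~1.1(1)]{FJM}, if $A$ is smoothable, then so is $S^dA$. There are two reasons to expect the converse. First, if $A=A'\times\K$, then $A'$ is a direct factor of $S^dA$, so the converse holds whenever $\Spec A$ has a reduced point. Second, the smoothing in \cite{FJM} is the quotient of an equivariant smoothing of $A^{\otimes d}$, and such a smoothing always yields one of $A$.

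\begin{prop}\label{equivariant}
For every $d\geq1$, the algebra $A^{\otimes d}$ has a $\Sigma_d$-equivariant smoothing if and only if $A$ is smoothable.
\end{prop}

We show that the converse is nevertheless false for $d=2$.

\subsection{Smoothability of the square}
Let $V$ be a vector space of dimension $a$, let $W\subseteq S^2V$ be a space of quadrics, and let $k\geq0$. Put
\[
A(W,k):=\K\oplus V^*\oplus W^*\oplus\K^k,
\]
where the only nonzero products in the maximal ideal $\mathfrak m$ are given by $S^2V^*\to W^*$. Every finite local algebra with $\mathfrak m^3=0$ has this form. These are the algebras $A_{T,k}$ of \cite[\S5.2]{FJM}.

If $W$ is general and $a\ll\dim W\ll a^2$, then $A(W,k)$ can be smoothable only for $k\geq(\frac12-o(1))a^2$, see \eqref{count}. So this is the range covered by \cite[Theorem~1.1]{FJM}. We lower $\frac12$ to $1/\sqrt{12}=0.2886\ldots$, which is the value at which $S^2\K^k$ becomes larger than $S^4V$.

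\begin{teo}\label{main}
For every $\eps>0$ there is an $a_0$ with the following property. If
\[
a\geq a_0,\qquad \dim W\leq a^{5/4},\qquad k\geq\Bigl(\frac1{\sqrt{12}}+\eps\Bigr)a^2,
\]
then $S^2A(W,k)$ is smoothable.
\end{teo}

\begin{cor}\label{converse}
\begin{enumerate}
\item Let $a$ be large, let $W$ be general of dimension $3a$, and let $k=\lceil0.29a^2\rceil$. Then $A(W,k)$ is not smoothable, while $S^2A(W,k)$ is smoothable.
\item For every $c<\sqrt3$ there is a local algebra $A$ such that $S^2A$ is smoothable and the multiplication tensor of $A$ has border rank greater than $c\dim A$. Every smoothable scheme containing $\Spec A$ then has degree greater than $c\dim A$.
\end{enumerate}
\end{cor}

We know of no earlier nonsmoothable algebra with a smoothable symmetric power. By Proposition~\ref{equivariant}, these smoothings are not quotients of equivariant smoothings of $A\otimes A$.

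Our proof covers only $d=2$, and we do not know whether the constant is optimal. The algebras $A(W,k)$ are not Gorenstein, so they do not weaken the hypothesis of the border rank formula for twisted powers in \cite[Theorem~1.8]{FJM}.

\begin{question}
Is there a nonsmoothable $A$ with $S^dA$ smoothable for some $d\geq3$? Is there a Gorenstein example for $d=2$?
\end{question}

\subsection{The method and earlier work}
Algebras with $\mathfrak m^3=0$ are a classical source of nonsmoothable schemes, see \cite{Sha,CEVV,EV}. Our proof of nonsmoothability is a parameter count in the tradition of \cite{Iar}.

In \cite[\S5.2]{FJM} the algebra $A(W,k)$ is smoothed by embedding $\Spec A(W,0)$ into a smoothable scheme and turning the surplus into the summand $\K^k$. We turn the surplus of a smoothable scheme into $S^2\K^k$ instead. The idea of putting the surplus of a degeneration to use also appears in Sch\"onhage's work \cite{Sch}.

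Two savings make the surplus small enough. Products of two quadrics lie in $S^4V$, which has about one third of the dimension of $S^2(S^2V)$; we use this in \S\ref{quartics}. Products of quadrics with many new variables cost only $o(a^2)$ points per variable, as we show in \S\ref{cubics}. The second saving is an instance of the nonmultiplicativity of rank under the tensor product, found in \cite{CJZ,CGJ}. We derive it from the standard fact that tensoring a representation with the regular representation gives a multiple of the latter, applied to a vector group. The two parts are combined in \S\ref{final}.

\section{Preliminaries}

\subsection{Inverse systems and their degenerations}
Let $X$ be a vector space with a basis of variables. The ring $\cD=S(X^*)$ acts by differentiation, denoted $\circ$, on power series in these variables. For an ideal $I\subseteq\cD$ of finite codimension, the space $I^\perp$ of series killed by $I$ has dimension $\dim\cD/I$. Every finite dimensional $\cD$-stable space $\cG$ of series is of this form. We call $\cG$ \emph{smoothable} if $\Ap(\cG):=\cD/\Ann(\cG)$ is smoothable.

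For $P\in X$ and $0\neq M\in X$, the spaces $\langle e^P\rangle$ and $\langle e^P,Me^P\rangle$ correspond to the point $P$ and to a tangent vector at $P$. Disjoint unions correspond to direct sums.

Smoothability is independent of the embedding and is a closed condition in flat families. A product of algebras is smoothable if and only if its factors are, and monomial algebras are smoothable. See \cite{CEVV,BJ} for these facts.

Give the variables positive integer weights, and give each dual variable the same weight. Let $\tdf(I)$ be the span of the top weight forms of elements of $I$, and let $\ldf(\cG)$ be the span of the lowest weight forms of elements of $\cG$. The next lemma is standard; compare \cite{dBR} and \cite[\S2.6]{FJM}.

\begin{lem}\label{limit}
We have $\tdf(I)^\perp=\ldf(I^\perp)$. If $I^\perp$ is smoothable, then so is this space.
\end{lem}
\begin{proof}
The ideal $\tdf(I)$ is the flat limit of $I$ under a one-parameter subgroup. It kills $\ldf(I^\perp)$, and the dimensions agree.
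\end{proof}

\begin{lem}\label{point}
Let $\cG$ be a smoothable weighted homogeneous space of polynomials, and let $P\in X$ be nonzero and homogeneous. If $j$ is minimal with $P^j\notin\cG$, then $\cG+\K P^j$ is smoothable.
\end{lem}
\begin{proof}
This space is $\ldf(\cG+\K e^P)$.
\end{proof}

\subsection{The symmetric square}
Let $Y$ be a space of $k$ new variables. Let $U$ be a further space of new variables, with an isomorphism $z\colon W\to U$. The word \emph{degree} refers to the weights $1,1,2$ on $V,Y,U$. For $q\in W$ put $\hat q=q+z(q)$, and define
\[
\hat W=\{\hat q\mid q\in W\},\qquad \cF_W=\K+V+\hat W,\qquad \cF=\cF_W+Y,\qquad \cB=\cF_W^2 .
\]
Here a product of spaces means the span of the products. Thus
\begin{equation}\label{square}
\cF^2=\cB\oplus Y\oplus VY\oplus\hat WY\oplus S^2Y.
\end{equation}
The space $\cB$ contains all polynomials in $V,U$ of degree at most two. Its remaining components are $\cB_3=V\hat W$ and $\cB_4=\hat W^2$. The letters $\alpha$ and $\zeta$ denote dual variables in $V^*$ and $U^*$.

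\begin{lem}\label{model}
\begin{enumerate}
\item We have $\Ap(\cF)=A(W,k)$ and $\Ap(\cF^2)=S^2A(W,k)$.
\item Let $W\subseteq W'$ with $c=\dim W'/W\leq k$. If $S^2A(W',k-c)$ is smoothable, then so is $S^2A(W,k)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first equality is immediate. For the second we argue as in \cite[\S3]{FJM}. Put $A=A(W,k)$, and send each dual variable $\xi$ to $\xi\otimes1+1\otimes\xi\in S^2A$. By the Leibniz rule, the kernel of the resulting map $\cD\to S^2A$ kills $\cF^2$. A basis of $V+\hat W+Y$ is algebraically independent, so $\dim\cF^2=\dim S^2A$. This proves (1).

Let $\cF'$ be the space attached to $(W',k-c)$, and lower the weight of the $c$ additional $z$-variables to one. Then $\ldf(\cF')=\cF$ after renaming variables. So $\ldf(\cF'^2)\supseteq\cF^2$, with equality by dimension. Now (2) follows from Lemma~\ref{limit}.
\end{proof}

\section{Products of two quadrics}\label{quartics}

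All asymptotic notation refers to $a\to\infty$. Put
\[
N=\lceil a^{7/20}\rceil,\qquad n=\lceil a/N\rceil,\qquad n'=\lceil a^{5/8}\rceil .
\]
Divide the variables of $V$ into parts $V_1,\dots,V_N$, each of size $n$ or $n-1$, and give $V_i$ the multidegree $e_i\in\mathbb N^N$. We call $W$ \emph{split} if $W=\bigoplus_EW_E$, where $E=e_i+e_j$ for $i\leq j$, and $W_E\subseteq V_iV_j$ has dimension at most $a^{5/4}$. We give $U_E=z(W_E)$ the multidegree $E$. For a split $W$ we have
\begin{equation}\label{sizes}
n'=o(n),\qquad N^4+aN^2+n^3+\dim W=O(a^{39/20}).
\end{equation}

\begin{prop}\label{stepA}
Let $\eps>0$ and let $a$ be large in terms of $\eps$. If $W$ is split and $Y_0$ is a space of at least $(1/\sqrt{12}+\eps)a^2$ new variables, then $\cB+S^{\leq2}(V\oplus Y_0)$ is smoothable.
\end{prop}

The dimension of this space stays constant as the $W_E$ vary, so we may take them general. Call the first $n'$ variables of each part \emph{special}. Since $n'^2\geq a^{5/4}$, we may assume the following throughout this section.
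\begin{equation}\label{general}
\parbox{0.8\textwidth}{For $i\neq j$, the projection of $W_{e_i+e_j}$ to the span of the monomials in special variables is injective.}
\end{equation}

\subsection{Blocks}
A \emph{block} $\nu$ consists of a space of variables $V_\nu$, a space of quadrics $W_\nu$, and a set of allowed multidegrees. We use two types.
\begin{enumerate}
\item[(I)] For each $\nu\in\mathbb N^N$ with $|\nu|=4$, let $V_\nu$ be the sum of the $V_i$ with $e_i\leq\nu$. Let $W_\nu$ be the sum of the $W_E$ with $E\leq\nu$ and $2E\neq\nu$. The allowed multidegrees are those $\leq\nu$.
\item[(II)] For each $E=e_i+e_j$, let $V_\nu=V_i+V_j$ and $W_\nu=W_E$. All multidegrees of total degree at most four are allowed.
\end{enumerate}
A block of type I is \emph{regular} if it involves four distinct parts. Its \emph{leader} is then the smallest of the four indices. All other blocks are \emph{irregular}. There are $r=O(N^4)$ blocks, and each part occurs in $O(N^2)$ irregular ones.

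Let $U_\nu=z(W_\nu)$, and let $\cB_\nu$ be the part of $(\K+V_\nu+\hat W_\nu)^2$ in the allowed multidegrees. Then
\begin{equation}\label{sum}
\cB=\sum_\nu\cB_\nu .
\end{equation}
Indeed, $\hat W_E\hat W_{E'}$ lies in a block of type II if $E=E'$, and in one of type I otherwise. A product of degree at most three lies in any block of type I which dominates its multidegree and has an odd entry.

For $\zeta\in U_E^*$ with $E=e_i+e_j$, choose $\sigma(\zeta)\in V_i^*V_j^*$, linearly in $\zeta$, such that $\bar\zeta:=\zeta-\sigma(\zeta)$ kills $\hat W_E$. Then $\bar\zeta$ kills $\cF_W$. Since $U^*\circ\cB\subseteq\cF_W$, every product $\zeta_1\bar\zeta_2$ kills $\cB$.

Let $C_\nu$ be the quotient of $S(V_\nu^*\oplus U_\nu^*)$ by the multidegrees that are not allowed and by the following relations.
\begin{enumerate}
\item[(I)] For each unordered pair of distinct $E,E'$ with $E+E'=\nu$, choose one ordering and impose $\zeta_1\bar\zeta_2=0$ for all $\zeta_1\in U_E^*$ and $\zeta_2\in U_{E'}^*$.
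\item[(II)] Choose a basis $\zeta_1,\dots,\zeta_b$ of $U_E^*$ and impose $\zeta_l\bar\zeta_{l'}=0$ for $l\leq l'$.
\end{enumerate}
The inverse system $\cC_\nu$ of $C_\nu$ contains $\cB_\nu$. The kernel $J_\nu$ of $C_\nu\to\Ap(\cB_\nu)$ is concentrated in degrees three and four. The operator $\zeta_1\bar\zeta_2$ acts on $S^2U$ as $\zeta_1\zeta_2$, so
\begin{equation}\label{nozz}
\cC_\nu\cap S^2U=0.
\end{equation}

\begin{lem}\label{blocks}
Each $C_\nu$ is smoothable.
\end{lem}
\begin{proof}
In type I every $E$ belongs to at most one pair. Replacing $\zeta$ by $\bar\zeta$ on the second member of each pair is a multigraded change of coordinates, and it makes the ideal monomial.

In type II, let $R$ be the quotient of the polynomial ring by the relations $\zeta_l\bar\zeta_{l'}$ alone. Its elements can be written as $f_0+\sum f_l\zeta_l$ with $f_l\in S(V_\nu^*)$. For $1\leq j\leq b+1$, the scheme $\Spec R$ contains the graph given by $\zeta_l=0$ for $l<j$ and $\zeta_l=\sigma(\zeta_l)$ for $l\geq j$. If an element vanishes on all these graphs, then successively $f_0,f_b,\dots,f_1$ vanish. Hence $R$ is reduced.

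We can therefore choose a finite set $\Gamma\subset\Spec R$ such that $R_{\leq4}\to\K^\Gamma$ is bijective. The top degree forms of the ideal of $\Gamma$ define $R/R_{\geq5}=C_\nu$, and Lemma~\ref{limit} applies.
\end{proof}

\subsection{Generators of the kernels}
We have $\cC_{\nu,3}=\cB_{\nu,3}\oplus Q_\nu$, where $Q_\nu$ is the allowed part of $S^3V_\nu$. For an allowed cubic monomial $\mu$ in $V_\nu^*$, let $\tilde\mu\in J_{\nu,3}$ be the element which kills $\cB_{\nu,3}$ and acts on $Q_\nu$ as $\mu$. These $O(n^3)$ elements form a basis of $J_{\nu,3}$.

In a regular block, we call $\tilde\mu$ \emph{main} if $\mu$ avoids the part of the leader, and \emph{secondary} if $\mu$ involves a special variable. There are at most $n^3$ main and $12n'n^2$ secondary elements.

\begin{lem}\label{generators}
For every block, $J_{\nu,4}=V^*J_{\nu,3}$. For a regular block, $J_{\nu,4}$ is spanned by the products of $V^*$ with the main and secondary elements.
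\end{lem}
\begin{proof}
Fix a multihomogeneous basis $q_l$ of $W_\nu$. Write $G\in\cC_{\nu,4}$ as
\[
G=G_0+\sum_l z(q_l)G_l+G',\qquad G_0\in S^4V,\quad G_l\in S^2V,\quad G'\in S^2U.
\]
For the first claim, suppose that $V^*J_{\nu,3}$ kills $G$. We must show that $G\in\cB_\nu$. Every $\alpha\circ G$ lies in $\cB_{\nu,3}$. Comparing the terms involving $U$ gives $\alpha\circ G=\sum(\alpha\circ G_l)\hat q_l$. Thus $dG_0=\sum q_l\,dG_l$, and so $\sum dq_l\wedge dG_l=0$.

The map $q\wedge q'\mapsto dq\wedge dq'$ is injective on $\bigwedge^2(S^2V)$, because it is nonzero and equivariant and this $\GL(V)$-module is irreducible. So $\sum q_l\wedge G_l=0$. By Cartan's lemma, $G_l=\sum c_{ll'}q_{l'}$ with $(c_{ll'})$ symmetric. Then $\frac12\sum c_{ll'}\hat q_l\hat q_{l'}$ lies in $\cB_\nu$ and differs from $G$ by an element of $S^2U$. By \eqref{nozz} it equals $G$.

Now let $\nu$ be regular. Rename its parts $1,2,3,4$, with leader $1$, and write $W_{ij}$ for $W_{e_i+e_j}$. Put
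\[
P_{ij}=\sum_{q_l\in W_{ij}}q_lG_l,\qquad T_i=G_0-\sum_{\{j,h\}\not\ni i}P_{jh}\ \in V_1V_2V_3V_4 .
\]
For $\alpha\in V_i^*$ we have $\alpha\circ G=\alpha\circ T_i+\sum(\alpha\circ G_l)\hat q_l$. Hence
\begin{equation}\label{test}
\alpha\tilde\mu\circ G=\alpha\mu\circ T_i .
\end{equation}
Suppose that the products in the statement kill $G$. The main elements give $T_1=0$. The secondary ones show that no $T_i$ contains a monomial with at least two special variables.

For $\{i,j,h\}=\{2,3,4\}$ put $D_i=P_{jh}-P_{1i}$. Then $T_i-T_1=D_j+D_h$. Solving these three equations shows that no $D_i$ contains a monomial with at least two special variables. Moreover,
\[
D_i\in V_1V_i\otimes W_{jh}+W_{1i}\otimes V_jV_h .
\]
Reduce the first factor modulo $W_{1i}$ and apply \eqref{general} to $W_{jh}$. This gives $D_i\in W_{1i}\otimes V_jV_h$. Applying \eqref{general} to $W_{1i}$ now gives $D_i=0$. So all $T_i$ vanish. By \eqref{test} and the first claim, $G\in\cB_\nu$.
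\end{proof}

\subsection{Two degenerations}
\begin{proof}[Proof of Proposition~\ref{stepA}]
The algebra $C=\prod_\nu C_\nu$ is smoothable by Lemma~\ref{blocks}. We view the $\alpha$ and $\zeta$ as elements of $C$, equal to zero in the blocks in which they do not occur. Let $t=(t_\nu)\in C$ have pairwise distinct scalar entries. The idempotents of $C$ are polynomials in $t$ of degree less than $r$. Put $J_i=\prod_\nu J_{\nu,i}$ and $B=\Ap(\cB)$.

\smallskip
\emph{Step 1: families.} Choose a list of elements of $J_{\nu,3}$ in each block, and pad the lists with zeros to a common length $w$. We call the resulting $w$ elements of $J_3$ a \emph{family}. Let $g(\alpha)$ be the number of blocks in which $\alpha$ does not kill the family, and put $g=\sum_\alpha g(\alpha)$.

Fix $m\geq2$ with $\sqrt{m/(12(m-1))}<1/\sqrt{12}+\eps$. Each index is the leader of $O(N^3)$ blocks. So we can divide $\{1,\dots,N\}$ into classes, indexed by the pairs $1\leq\rho<\gamma\leq m$, each of which leads $(1+o(1))\binom N4/\binom m2$ blocks. We use the following families.
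\begin{enumerate}
\item For each class, its \emph{main family} consists of the main elements of the blocks that it leads. Here $w=n^3$. By multidegree, a main element is killed by every $\alpha$ outside the part of the leader. So $g(\alpha)=0$ unless the part of $\alpha$ belongs to the class, and
\[
gw\leq(1+o(1))\,n^4\frac{\binom N4}{\binom m2}=(1+o(1))\frac{a^4}{12m(m-1)}.
\]
\item One family consists of the secondary elements of all regular blocks. Here $gw\leq aN^3\cdot12n'n^2=o(a^4)$.
\item One family consists of bases of $J_{\nu,3}$ for the irregular blocks. Here $gw=O(aN^2n^3)=o(a^4)$.
\end{enumerate}
The letter $\eta$ denotes members of these families. The letter $\theta$ denotes members of one more family, made of bases of $J_{\nu,3}$ for all blocks. There are $O(n^3)$ elements $\eta$ and $\theta$. The $t^j\theta$ with $j<r$ span $J_3$. By Lemma~\ref{generators}, the $t^j\alpha\eta$ with $j<r$ span $J_4$.

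\smallskip
\emph{Step 2: the first degeneration.} Present $C$ as a quotient of the polynomial ring on the symbols $t,\eta,\theta,\alpha,\zeta$, and give these the weights $1,r,2r,3r,6r$ respectively. Let $C'$ be the smoothable limit from Lemma~\ref{limit}.

The ideal $J_3\oplus J_4$ of $C$ is spanned by monomials of weight less than $5r$. The products $\alpha\theta$ lie in this ideal and have weight $5r$, so they vanish in $C'$. The same holds for the homogeneous elements of $\Ann(\cB)\subset\K[\alpha,\zeta]$, which have weight at least $9r$. Thus $C'$ is a $B$-algebra.

Let $\tau$ be the variable dual to $t$. For homogeneous $f\in\cB_\nu$, the series $fe^{t_\nu\tau}$ lies in the inverse system of $C$ and has lowest form $f$. By \eqref{sum}, the inverse system of $C'$ contains $\cB$. Therefore $C'/J'=B$, where $J'$ is the ideal generated by $t$ and all $\eta,\theta$.

In both $C$ and $C'$, the elements $\eta,\theta$ are killed by all $\eta,\theta,\zeta,\alpha\alpha'$, because the blocks vanish in degrees above four. If a monomial $\mu$ is nonzero in at most $j$ blocks, then in $C$ it is killed by a monic polynomial in $t$ of degree $j$. Hence $t^j\mu=0$ in $C'$. This gives the following relations in $C'$:
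\begin{equation}\label{lengths}
t^r=0,\qquad t^{N^2}\alpha\alpha'=t^{N^2}\zeta=0,\qquad t\zeta\zeta'=0,\qquad t^{g(\alpha)}\alpha\eta=0 .
\end{equation}
In the last one, $g(\alpha)$ refers to the family of $\eta$.

The algebra $B$ is spanned by the products of at most two of the $\alpha,\zeta$, since these pair perfectly with $\cB$. It follows that $J'$ is spanned by
\begin{equation}\label{small}
t^j,\ t^j\alpha,\ t^j\zeta,\ t^j\alpha\alpha',\ t^j\alpha\zeta\quad(j\geq1),\qquad t^j\eta,\ t^j\theta\quad(j\geq0),
\end{equation}
together with the $t^j\alpha\eta$ for $0\leq j<g(\alpha)$.

\smallskip
\emph{Step 3: a short list.} We construct a list $\cL\subset J'$ of length at most $\dim Y_0$ such that
\begin{equation}\label{span}
J'=\langle\cL\rangle+V^*\langle\cL\rangle+\langle\cL\rangle^2 .
\end{equation}
Start with the elements $t^j$ for $1\leq j<r$, the $t^j\alpha$ for $1\leq j<N^2$, and all $t\zeta$, $\eta$, $\theta$. By \eqref{sizes}, these are $o(a^2)$ elements. Using \eqref{lengths} and
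\[
t^j\zeta=t^{j-1}\cdot t\zeta,\qquad t^j\alpha\alpha'=\alpha\cdot t^j\alpha',\qquad t^j\alpha\zeta=t^{j-1}\alpha\cdot t\zeta,
\]
we see that the right side of \eqref{span} already contains all elements of \eqref{small}.

For each of the families (1)--(3), put $\ell=\lfloor\sqrt{g/w}\rfloor+1$. Its \emph{rows} are the $t^{j\ell}\alpha$ with $0<j\ell<g(\alpha)$, and its \emph{columns} are the $t^j\eta$ with $0\leq j<\ell$. There are at most $\sqrt{gw}+w$ of each. Every $t^j\alpha\eta$ with $j<g(\alpha)$ is the product of a column with either $\alpha$ or a row. For the families (2) and (3), add all rows and columns to $\cL$. This costs $o(a^2)$ elements.

For the main family of the class $(\rho,\gamma)$, number the rows $R^{\rho\gamma}_s$ and the columns $K^{\rho\gamma}_s$, padding with zeros. We may take $s\leq(1+o(1))a^2/\sqrt{12m(m-1)}$. Add to $\cL$ the elements
\[
v_{\rho,s}=\sum_{\gamma>\rho}R_s^{\rho\gamma}+\sum_{\gamma<\rho}K_s^{\gamma\rho},\qquad 1\leq\rho\leq m .
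\]
Columns multiply to zero, and the variables $\alpha$ of one class kill the columns of all other classes. A row times a row, or times an $\alpha$, appears in \eqref{small}. So for $\rho<\gamma$ and $\alpha$ in the class $(\rho,\gamma)$, modulo the span of \eqref{small},
\[
v_{\rho,s}v_{\gamma,s'}\equiv R^{\rho\gamma}_sK^{\rho\gamma}_{s'},\qquad \alpha v_{\gamma,s'}\equiv\alpha K^{\rho\gamma}_{s'} .
\]
This proves \eqref{span}. The length of $\cL$ is at most $\bigl(\sqrt{m/(12(m-1))}+o(1)\bigr)a^2\leq\dim Y_0$.

\smallskip
\emph{Step 4: the second degeneration.} Send the dual variables of $Y_0$ to the members of $\cL$, and any spare ones to zero. This presents $C'$ as a quotient of $S(V^*\oplus U^*\oplus Y_0^*)$. Apply Lemma~\ref{limit} to the degree, and let $\cG$ be the resulting smoothable inverse system. Since $C'/J'=B$, we have $\cB\subseteq\cG$.

The limit ideal contains $\Ann(\cB)\subset\K[\alpha,\zeta]$. By \eqref{span}, it also contains every monomial of degree at least three which involves $Y_0^*$. Hence
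\[
\cB\subseteq\cG\subseteq\cB+S^{\leq2}(V\oplus Y_0).
\]
By Lemma~\ref{point}, we can add first the missing linear forms and then the missing squares.
\end{proof}

\section{Products of a quadric and a variable}\label{cubics}

\subsection{Simultaneous decompositions}
Let $P=\K[t_1,\dots,t_u]$ and $p_i=\dim P_i$. For $\pi\in\K^u$, let $\mathrm{ev}_\pi$ denote evaluation at $\pi$.

\begin{lem}\label{shift}
Let $\Theta\subseteq P_h^*$ have dimension at most $b$. Then $\Theta\otimes P_j^*$ lies in the span of at most
\[
\sum_{i=0}^h\min(p_i,\,bp_{h-i})\,p_{h+j-i}
\]
tensors of the form $\mathrm{ev}_\pi\otimes M\in P_h^*\otimes P_j^*$.
\end{lem}
\begin{proof}
Let $D$ be the graded quotient of $P$ in which $f\in P_i$ vanishes exactly when $\Theta$ kills $fP_{h-i}$. Then $\dim D_i\leq\min(p_i,bp_{h-i})$, and $D_i=0$ for $i>h$. Let $s=(s_1,\dots,s_u)$ be the classes of the variables in $D$. In the polynomial ring $D[t]$ put $\xi=s+t$, so that $D[t]=D[\xi]$. Consider the bilinear map
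\[
P_h\times P_j\to D[t]_{h+j},\qquad (f,g)\mapsto f(s+t)g(t)=f(\xi)g(\xi-s).
\]
Its component in $D_h\otimes\K[t]_j$ is $f(s)g(t)$. So every element of $\Theta\otimes P_j^*$ is the pullback of a functional on the target.

The target also equals $\bigoplus_iD_i\otimes\K[\xi]_{h+j-i}$. Its dual thus has a basis of functionals $\phi\otimes\mathrm{ev}_\pi$ with $\phi\in D_i^*$. Such a functional pulls back to $(f,g)\mapsto f(\pi)\,\phi(g(\pi-s))$, which has the required form.
\end{proof}

\begin{prop}\label{amortize}
For every $\delta>0$ there is an integer $s$ such that the following holds for large $a$. Let $\dim W\leq a^{49/25}$, and let $\Lambda$ be a vector space of dimension at least $\delta a^2$. Then for $1\leq\tau\leq s$ there are subspaces $W_\tau\subseteq H_\tau\subseteq S^2V$ and tensors $L_\beta^2\otimes M_\beta\in H_\tau\otimes\Lambda$, with $L_\beta\in V$ and $\beta\in I_\tau$, such that:
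\begin{enumerate}
\item $W\subseteq\sum W_\tau$, $\ \dim W_\tau\leq\dim W$, and $\dim H_\tau\leq\delta a^2$;
\item the span of the tensors indexed by $I_\tau$ contains $W_\tau\otimes\Lambda$;
\item $\sum|I_\tau|\leq\delta a^2\dim\Lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
Put
\[
\delta_e=\binom{4e-1}{2e}^{-1}\sum_{i\leq1.98e}\binom{4e-1}{i}.
\]
By the Chernoff bound, the sum is exponentially smaller than $2^{4e-1}$, while $\binom{4e-1}{2e}\geq2^{4e-1}/(4e)$. So $\delta_e\to0$ as $e\to\infty$. Fix $e$ such that $2\delta_e<\delta$ and $s:=\binom{2e}e>1/\delta$. Let $u$ be minimal with $p_e\geq a$. Then $a\sim u^e/e!$ and $sp_{2e}\sim a^2$, and $p_{2e-1}=o(a^2)$.

Let $x_1,\dots,x_a$ be a basis of $V$. Choose distinct monomials $\mu_1,\dots,\mu_a\in P_e$ and general scalars $c_{\tau i}$. Let $H_\tau$ be the image of
\[
\iota_\tau\colon P_{2e}^*\to S^2V,\qquad\lambda\mapsto\sum_{i,j}c_{\tau i}c_{\tau j}\lambda(\mu_i\mu_j)x_ix_j .
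\]
This map sends each $\mathrm{ev}_\pi$ to the square of a linear form.

A monomial $\kappa\in P_{2e}$ has at most $s$ factorizations $\mu_i\mu_j$ with $i\leq j$, and the corresponding functions $c\mapsto c_ic_j$ are linearly independent. Hence the $s$ images of the functional dual to $\kappa$ span all the corresponding $x_ix_j$. Thus $\sum H_\tau=S^2V$. Lift $W$ linearly to $\bigoplus_\tau P_{2e}^*$, let $\Theta_\tau$ be the projections of the lift, and put $W_\tau=\iota_\tau(\Theta_\tau)$. This gives (1).

Apply Lemma~\ref{shift} to $\Theta_\tau$ with $h=2e$ and $j=2e-1$. For $i>1.98e$ we have $p_{2e-i}\dim W=O(u^{3.96e-i})=o(p_i)$. For every $i$ we have
\[
\frac{p_i\,p_{4e-1-i}}{p_{2e}\,p_{2e-1}}\longrightarrow\binom{4e-1}i\Big/\binom{4e-1}{2e}.
\]
So the lemma uses at most $(\delta_e+o(1))p_{2e}p_{2e-1}$ tensors. The space $\Lambda$ is a sum of at most $2\dim\Lambda/p_{2e-1}$ subspaces of dimension $p_{2e-1}$. Treating each of them and applying $\iota_\tau$, we obtain (2) with $\sum|I_\tau|\leq(2\delta_e+o(1))a^2\dim\Lambda$.
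\end{proof}

\subsection{Encoding the surplus by quadrics}

\begin{lem}\label{packing}
Let $\Omega_\tau\subseteq Q_\tau\otimes\Lambda$ be finitely many subspaces, where $\dim Q_\tau\leq h$. Let $Y'$ be a space of dimension at least $h+\sum\dim\Omega_\tau/\dim\Lambda$. Then there are linear maps $g_\tau\colon Q_\tau\to Y'$ and $\gamma_\tau\in\GL(\Lambda)$ such that $\sum g_\tau\otimes\gamma_\tau\colon\bigoplus\Omega_\tau\to Y'\otimes\Lambda$ is injective.
\end{lem}
\begin{proof}
The conclusion is an open condition on $(\Omega_\tau)$, invariant under $\prod_\tau\GL(\Lambda)$. Passing to a torus-fixed point of the orbit closure, we may assume that $\Omega_\tau=\bigoplus_i\Omega_{\tau i}\otimes y_i$ for a basis $y_i$ of $\Lambda$.

Suppose that the entries of each of two sequences differ by at most $h$. If we sort the sequences in opposite orders and add them, the entries of the sum again differ by at most $h$. So, permuting the basis for each $\tau$ in turn, we can make the numbers $\sum_\tau\dim\Omega_{\tau i}$ differ by at most $h$. Each of them is then at most $\dim Y'$. For general $g_\tau$, all the maps $\bigoplus_\tau\Omega_{\tau i}\to Y'$ are injective.
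\end{proof}

\begin{prop}\label{triples}
Let $\delta,a,W,\Lambda$ be as in Proposition~\ref{amortize}, and let $\dim Y'\geq3\delta a^2$. There are triples $(L_\beta,M_\beta,K_\beta)\in V\times\Lambda\times Y'$ with $M_\beta\neq0$, indexed by a set $I$ with $|I|\leq\delta a^2\dim\Lambda$, with the following property. For $c\in\K^I$ put
\[
\Phi(c)=\sum c_\beta L_\beta^2\otimes M_\beta,\qquad\Psi(c)=\sum c_\beta K_\beta\otimes M_\beta .
\]
Then $\Phi$ maps $\ker\Psi$ isomorphically onto $W\otimes\Lambda$.
\end{prop}
\begin{proof}
Take the data of Proposition~\ref{amortize}, and let $I$ be the disjoint union of the $I_\tau$. Write $Y'=Y'_0\oplus Y'_1$ with $\dim Y_0'=\dim\sum W_\tau=o(a^2)$. Choose a map $g_0\colon\sum W_\tau\to Y'_0$ with kernel $W$, and projections $\pi_\tau\colon H_\tau\to W_\tau$.

Let $\Omega_\tau\subseteq(H_\tau/W_\tau)\otimes\Lambda$ be spanned by the classes of the tensors indexed by $I_\tau$. Apply Lemma~\ref{packing} with target $Y'_1$, and replace $M_\beta$ by $\gamma_\tau M_\beta$ for $\beta\in I_\tau$. This preserves Proposition~\ref{amortize}(2). Put
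\[
K_\beta=g_\tau(L_\beta^2)+g_0\pi_\tau(L_\beta^2),\qquad\beta\in I_\tau .
\]
The $Y'_1$-component of $\Psi(c)$ vanishes exactly when $\Phi(c|_{I_\tau})\in W_\tau\otimes\Lambda$ for all $\tau$. In that case the $Y'_0$-component is $(g_0\otimes1)\Phi(c)$. Hence $\Phi(\ker\Psi)=W\otimes\Lambda$.

If some $c\in\ker\Psi\cap\ker\Phi$ has $c_\beta\neq0$, then deleting $\beta$ from $I$ does not change $\Phi(\ker\Psi)$. We repeat this until $\ker\Psi\cap\ker\Phi=0$. At that point no $M_\beta$ is zero.
\end{proof}

\section{Smoothability}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
Renaming $\eps$, we assume that $\eps<1/2$ and $k\geq(1/\sqrt{12}+8\eps)a^2$. The algebras $A(S^2V,k')$ are monomial, so their symmetric squares are smoothable by \cite[Theorem~1.1(1)]{FJM}. By Lemma~\ref{model}(2), this settles the case $k\geq a^2$.

Assume that $k<a^2$. The sum of the projections of $W$ to the spaces $V_iV_j$ is split and contains $W$. By Lemma~\ref{model}(2) and \eqref{sizes}, we may therefore assume that $W$ is split, that $\dim W\leq a^{49/25}$, and that $(1/\sqrt{12}+7\eps)a^2\leq k<a^2$. We must show that $\cF^2$ is smoothable.

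\smallskip
\emph{The base.} Divide the variables of $Y$ as
\[
Y=Y_0\oplus Y_1\oplus Y_2\oplus Y_3,\qquad Y_i=Y_i'\oplus Y_i'',\qquad\dim Y_i'=\dim Y_i''=\lfloor\eps a^2\rfloor\quad(i=1,2,3).
\]
Put $\Lambda_1=Y_0\oplus Y_3$, $\Lambda_2=Y_1$, and $\Lambda_3=Y_2$. Then $Y=\bigoplus\Lambda_i$ and $\Lambda_i\cap Y_i=0$, and the three spaces $\Lambda_iY_i$ share no monomial. Call a monomial of $S^2Y$ \emph{reserved} if it lies in some $\Lambda_iY_i'$, or if it is a product of two distinct variables of the same $Y_i''$. Let
\[
\cG=\cB+Y+VY+\langle\text{monomials of }S^2Y\text{ which are not reserved}\rangle .
\]
This space is smoothable. Indeed, start from Proposition~\ref{stepA} and use Lemma~\ref{point} to add the remaining variables and then their squares. After that, add each required product $vv'$ of two variables by adding $(v+v')^2$.

\smallskip
\emph{The tangent vectors.} For $i=1,2,3$, apply Proposition~\ref{triples} to $\Lambda_i$ and $Y_i'$ with $\delta=\eps^2/3$. We obtain disjoint index sets $I^{(i)}$, with union $I$, and maps $\Phi_i,\Psi_i$. We read the values of these maps as polynomials. Since
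\[
|I^{(i)}|\leq\frac{\eps^2a^4}3\leq\binom{\dim Y_i''}2,
\]
we can assign pairwise distinct reserved monomials $y_\beta y'_\beta\in S^2Y_i''$ to the indices $\beta\in I^{(i)}$. Extend $z$ to a linear map $S^2V\to U$, and put
\[
P_\beta=L_\beta+K_\beta+y_\beta+y_\beta'+\tfrac12z(L_\beta^2).
\]
These points are distinct and nonzero. Hence the space
\[
\cG'=\cG\oplus\bigoplus_{\beta\in I}\langle e^{P_\beta},M_\beta e^{P_\beta}\rangle
\]
is smoothable.

\smallskip
\emph{The limit.} Give $V,Y,U$ the weights $3,4,6$. The space $\cG$ is homogeneous for these weights. It contains all polynomials of weight at most $7$, the squares of the variables of $Y$, and the spaces $Y_i'Y_i$ and $\Lambda_iY_i''$. Therefore, modulo $\cG$,
\begin{align*}
e^{P_\beta}&\equiv y_\beta y'_\beta+(\text{weight}\geq9),\\
M_\beta e^{P_\beta}&\equiv K_\beta M_\beta+\tfrac12\bigl(L_\beta^2+z(L_\beta^2)\bigr)M_\beta+(\text{weight}\geq11).
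\end{align*}
The terms $y_\beta y_\beta'$ and $K_\beta M_\beta$ have weight $8$, and the remaining displayed term has weight $10$.

Let $c\in\K^{I^{(i)}}$, and subtract from $\sum c_\beta M_\beta e^{P_\beta}$ the element of $\cG$ given by these congruences. If $\Psi_i(c)\neq0$, the lowest form of the result is $\Psi_i(c)$. As $c$ runs over the nonzero elements of $\ker\Psi_i$, the lowest forms span $\hat W\Lambda_i$, by Proposition~\ref{triples}. Thus
\[
\ldf(\cG')\supseteq\cG\oplus\langle y_\beta y_\beta'\mid\beta\in I\rangle\oplus\bigoplus_{i=1}^3\bigl(\operatorname{im}\Psi_i\oplus\hat W\Lambda_i\bigr).
\]
Since $\dim\hat W\Lambda_i=\dim\ker\Psi_i$, the right side has dimension $\dim\cG+2|I|=\dim\cG'$. So equality holds, and the right side is smoothable by Lemma~\ref{limit}.

This space is the sum of the first four summands of \eqref{square} and a subspace of $S^2Y$. Adding the missing squares by Lemma~\ref{point}, we conclude that $\cF^2$ is smoothable.
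\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
Let $W$ be general of dimension $b$, and let $R$ be the border rank of the multiplication tensor of $A=A(W,k)$. This tensor restricts to a general element of $S^2V\otimes\K^b$. The tensors of border rank at most $R$ in $V\otimes V\otimes\K^b$ form a variety of dimension at most $R(2a+b)$. Hence
\begin{equation}\label{count}
R\geq\frac b{2a+b}\binom{a+1}2 .
\end{equation}
The multiplication tensor of a smoothable algebra has border rank equal to the dimension of the algebra \cite{BL}, and passing to a quotient algebra is a restriction of tensors. So every smoothable scheme containing $\Spec A$ has degree at least $R$.

In (1) we get $R\geq0.3a^2$, while $\dim A=0.29a^2+O(a)$. For (2), take $b=\lfloor a^{5/4}\rfloor$ and $k=\lceil(1/\sqrt{12}+\eps)a^2\rceil$. Then $R\geq(\frac12-o(1))a^2$ and $\dim A\sim k$, so $R>c\dim A$ for small $\eps$ and large $a$. In both cases $S^2A$ is smoothable by Theorem~\ref{main}.
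\end{proof}

\begin{proof}[Proof of Proposition~\ref{equivariant}]
The $d$-th tensor power of a smoothing of $A$ is an equivariant smoothing of $A^{\otimes d}$. Conversely, let $\cA$ be an equivariant smoothing of $A^{\otimes d}$ over $\K[\![t]\!]$. After a finite base change, its generic fiber is a product of copies of $\K(\!(t)\!)$, and a $d$-cycle $\sigma$ permutes these copies.

The trace of $\sigma$ on $\cA$ is the number of fixed copies. Modulo $t$ it is the trace of $\sigma$ on $A^{\otimes d}$, which is $\dim A$. So the image $\cA'$ of $\cA$ in the product of the fixed copies is free of rank $\dim A$, with smooth generic fiber. Since $\sigma$ acts trivially on $\cA'$, the algebra $\cA'/t\cA'$ is a quotient of $A^{\otimes d}/(f-\sigma f\mid f\in A^{\otimes d})\simeq A$. The dimensions agree, so $\cA'$ is a smoothing of $A$.
\end{proof}

\end{document}
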